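\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}

\title{Maker, Breaker, Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the $3$-AP game with bias $b$, Maker and Breaker alternately claim $1$ and $b$ elements of $\{1,\dots,n\}$, and Maker wins if she claims a three-term arithmetic progression. The least bias with which Breaker wins was known to lie between $(1+o(1))\sqrt{n/5.6}$ and $(1+o(1))\sqrt{2n}$. We prove that this game has a sharp threshold: the least such bias is $(C+o(1))\sqrt n$ for a constant $C$. The analogous statement holds for every homogeneous linear equation in at least three variables, which establishes an arithmetic counterpart of a conjecture of Bednarska and \L uczak. The proof transfers an arbitrary winning strategy between boards of unrelated sizes, by forcing Maker's moves to behave like a random sample.
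\end{abstract}

\section{Introduction}

A biased Maker--Breaker game is played on a finite board with a prescribed family of winning sets. On each turn, Maker claims one free element and then Breaker claims $b$ free elements. Maker wins if she claims an entire winning set, and Breaker wins if the board is used up first. Chv\'atal and Erd\H os \cite{ChEr}, who introduced these games, observed that increasing $b$ never hurts Breaker. The basic problem is therefore to find the \emph{threshold bias}, the least $b$ with which Breaker wins. The book \cite{HKSS} gives an introduction to the subject.

This problem is especially delicate when the winning sets have bounded size. For the game in which Maker tries to claim a triangle in $K_n$, Chv\'atal and Erd\H os placed the threshold between roughly $\sqrt{2n}$ and $2\sqrt n$. Their upper bound was improved by Balogh and Samotij \cite{BaSa} and by Glazik and Srivastav \cite{GlSr}, and L\"uderssen, Nie\ss en, and Rathke \cite{LuNiRa} recently solved the variant in which Breaker may save moves for later. Bednarska and \L uczak \cite{BeLu} found the order of the threshold when the triangle is replaced by any fixed graph. They conjectured that the threshold is always asymptotic to a constant times a power of $n$.

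Arithmetic games of the same kind go back to the van der Waerden game of Beck \cite{Be}. Fix $k\ge 3$ and nonzero integers $a_1,\dots,a_k$, not all of the same sign. The \emph{Rado game} of the equation
\begin{equation}\label{eq:equation}
a_1x_1+\dots+a_kx_k=0
\end{equation}
has board $[n]=\{1,\dots,n\}$, and its winning sets are the solutions with distinct entries. Write $b^*(n)$ for its threshold bias. Kusch, Ru\'e, Spiegel, and Szab\'o \cite{KRSS} proved the arithmetic version of the Bednarska--\L uczak theorem, which for a single equation states that
\begin{equation}\label{eq:order}
b^*(n)=\Theta\big(n^{(k-2)/(k-1)}\big).
\end{equation}
They singled out the \emph{$3$-AP game}, given by $x_1+x_2-2x_3=0$, showed that its threshold is between $\sqrt{n/12-1/6}$ and $\sqrt{3n}$, and raised the problem of its asymptotic behavior. Cao, Clemen, English, Li, Schmidt, Xoubi, and Yin \cite{Cao} improved these bounds to $(1+o(1))\sqrt{n/5.6}$ and $\sqrt{2n}+O(1)$. This left open whether there is a leading constant at all. We show that there is one, for every equation.

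\begin{thm}\label{thm:main}
For every equation \eqref{eq:equation} there is a constant $C>0$ such that
\[
b^*(n)=(C+o(1))\,n^{(k-2)/(k-1)}.
\]
In particular, the threshold bias of the $3$-AP game is $(C+o(1))\sqrt n$ for some $C>0$.
\end{thm}

Theorem~\ref{thm:main} also covers the Schur equation $x+y=z$ and the Sidon equation $x+y=z+w$. The proof does not give the value of $C$. It uses no information about optimal play, and instead treats winning strategies on some boards as black boxes from which to build winning strategies on others.

The main idea comes from the game Ramsey, Paper, Scissors of Fox, He, and Wigderson \cite{FoHeWi}. They divide play into periods and epochs, and let one player mix her moves at random within each period. Their \emph{bucket lemma} shows that the opponent, however adaptively he plays, then makes choices which are distributed like a random sample. This makes it possible to predict which future moves become closed. We use this principle twice, and prove the versions we need. As Maker, we use hidden randomness much as they do. As Breaker, we have nothing to hide, but a deterministic bucket lemma still lets us make Maker's sparse set of moves look like a sample from a dense set. Dense sets, unlike sparse ones, can be compared across boards of different sizes.

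Several other ideas are borrowed. The deterministic bucket lemma uses the potential method of Erd\H os and Selfridge \cite{ErSe}, in the form used for discrepancy games \cite{AKSS}. Modeling a sparse set by a dense one is the transference principle of Green and Tao \cite{GrTa}. Moving dense sets between prime cyclic groups by matching large Fourier coefficients is due to Croot \cite{Cr}, and our limits are a version of those of Szegedy \cite{Sz}. The steering argument in Lemma~\ref{lem:close} is in the spirit of Blackwell's approachability theorem \cite{Bl}.

Section~\ref{sec:background} sets up the tools and outlines the strategies. Section~\ref{sec:Maker} analyzes our random strategy for Maker. Section~\ref{sec:Breaker} contains the bucket lemma and our strategy for Breaker, and completes the proof. We end with some open problems. All logarithms are natural, and we write $f_+=\max(f,0)$.

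\section{Background and Winning Strategies}\label{sec:background}

Let $L=1+\sum|a_i|$, let $N=(L+o(1))n$ be the least prime which is at least $Ln$, and let
\[
m=N^{1/(k-1)}.
\]
We view $[n]$ as a subset of $\Z_N$, which creates no new solutions of \eqref{eq:equation}. The natural unit of bias is $N/m=m^{k-2}$, and the natural unit of time is $m$ turns. We will prove the following.

\begin{thm}\label{thm:transfer}
Let $0<c_0<c_1$. If Breaker wins with bias $\lfloor c_0N/m\rfloor$ for infinitely many $n$, then he wins with bias $\lfloor c_1N/m\rfloor$ for all sufficiently large $n$.
\end{thm}

Theorem~\ref{thm:transfer} shows that the upper and lower limits of $b^*(n)/(N/m)$ agree. By \eqref{eq:order} the limit is positive and finite, so Theorem~\ref{thm:main} follows.

\subsection{Threats}

Let $G$ be a compact abelian group on which multiplication by each $a_i$ is an automorphism, such as $\Z_N$ for large $N$. Integrals, norms, and Fourier coefficients are taken with respect to the uniform probability measure. We put $\|f\|_\cF=\sup_\xi|\hat f(\xi)|\le\|f\|_1$.

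Given an index $i$ and functions $(f_l)_{l\ne i}$, let $\Lambda_i(x)$ be the average of $\prod_{l\ne i}f_l(x_l)$ over the solutions of \eqref{eq:equation} in $G$ with $x_i=x$. For each $j\ne i$, the variables other than $x_i$ and $x_j$ are independent and uniform. Also, the Fourier coefficient of $\Lambda_i$ at $-a_i\xi$ is $\prod_{l\neq i}\hat f_l(a_l\xi)$. Hence, for every $j\ne i$,
\begin{equation}\label{eq:norms}
\|\Lambda_i\|_\infty\le\|f_j\|_\infty\prod_{l\ne i,j}\|f_l\|_1
\qquad\text{and}\qquad
\|\Lambda_i\|_2\le\|f_j\|_2\prod_{l\ne i,j}\|f_l\|_\cF.
\end{equation}

Call a permutation of the variables a \emph{symmetry} if it maps $(a_1,\dots,a_k)$ to $\pm(a_1,\dots,a_k)$, and let $\kappa$ be the number of symmetries. Define $K_\mu f$ to be $1/\kappa$ times the sum, over all ordered pairs $i\ne j$, of the function $\Lambda_i$ with $f_j=f$ and with all other inputs equal to $\mu$. The operator $K_\mu$ is symmetric, that is, $\int gK_\mu f=\int fK_\mu g$. Changing one input at a time in \eqref{eq:norms}, we get
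\begin{equation}\label{eq:lipschitz}
\|K_\mu f-K_{\mu'}f\|_\infty=O(\|\mu-\mu'\|_1\|f\|_\infty),\qquad
\|K_\mu f-K_{\mu'}f\|_2=O(\|\mu-\mu'\|_\cF\|f\|_2).
\end{equation}
The first bound holds when $\|\mu\|_1,\|\mu'\|_1=O(1)$, and the second when $\|\mu\|_\cF,\|\mu'\|_\cF=O(1)$.

For $M\subseteq\Z_N$, put $\mu_M=\frac Nm1_M$. Let $\kappa J_M(x,y)$ count the choices of $i\ne j$ and of a solution in $\Z_N$ with $x_i=x$, $x_j=y$, and all other entries in $M$. Then
\[
K_{\mu_M}f(x)=\frac mN\sum_yJ_M(x,y)f(y).
\]
We say that $x$ and $y$ are \emph{linked by $M$} if one of these solutions has distinct entries. Symmetries act freely on such solutions, so in this case $J_M(x,y)\ge1$. If Maker owns $M$ and claims $x$, then the free elements linked to $x$ by $M$ are her new \emph{threats}, and Breaker must claim all of them at once. If $X$ is the set of free elements, there are at most $\frac NmK_{\mu_M}1_X(x)$ new threats. For sets without unusual additive structure, this bound is essentially exact.

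\begin{Def}
A sequence of sets $M\subseteq\Z_N$ with $|M|=O(m)$ is \emph{generic} if the following holds for every $j\le 2k$ and every nonzero $u\in\Z^j$ with $\|u\|_\infty\le2\max a_i^2$: the number of tuples $z$ of $j$ distinct elements of $M$ with $u\cdot z=0$ is $o(m^{j+1}/N)$.
\end{Def}

\begin{lem}\label{lem:generic}
If $M$ is generic, then $\sum_{x,y}\big(J_M(x,y)-1[x,y\text{ are linked by }M]\big)=o(N^2/m)$.
\end{lem}

\begin{proof}
Note that $N^2/m=m^{2k-3}$. We first count the solutions with a repeated entry. There are $O(Nm^{k-3})$ in which two of the entries from $M$ agree, and $O(m^{k-2})$ in which one of them equals $x$ or $y$. In the remaining case $x=y$. If $a_i+a_j\ne0$, this gives $O(m^{k-2})$ solutions. Otherwise the entries from $M$ satisfy a linear relation, and there are $N\cdot o(m^{k-1}/N)$ solutions. All these counts are $o(m^{2k-3})$.

It remains to count the pairs of solutions, each with distinct entries, which belong to the same $(x,y)$ and are not related by a symmetry. Fix the positions of $x$ and $y$ and the pattern of coincidences between the two solutions. We obtain two linear equations in distinct elements $x,y,z_1,\dots,z_j$, where $z_1,\dots,z_j\in M$ and $j\le2k-4$. They are not proportional, since the ratio would have to be $\pm1$ and the solutions would be related by a symmetry. If their $(x,y)$-parts are not proportional, then $z$ determines $(x,y)$, and there are $O(m^j)$ pairs. Otherwise, eliminating $x$ and $y$ gives a nontrivial relation on $z$, and there are $N\cdot o(m^{j+1}/N)$ pairs.
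\end{proof}

\subsection{Limits}

Let $\Gamma$ be a nonzero countable vector space over $\mathbb Q$ with a chosen basis. Let $\Omega$ be its compact dual group, whose characters we denote by $\chi_v$ for $v\in\Gamma$. Statements about functions on $\Omega$ are meant almost everywhere. A \emph{polynomial} is a finite linear combination of characters.

Let $\cN$ be an infinite set of primes. A \emph{frame} on $\cN$ assigns a frequency $\xi_N(v)\in\Z_N$ to each basis vector $v$ and each $N\in\cN$. By linearity, $\xi_N(v)$ is then defined for each $v\in\Gamma$ and all large $N$. We require that for every $v\ne0$ we have $\xi_N(v)\neq0$ for all large $N$.

For a polynomial $Q$, let $Q_N$ be the function on $\Z_N$ obtained by replacing each $\chi_v$ with $x\mapsto e^{2\pi i\xi_N(v)x/N}$. For large $N$, this operation respects sums, products, and integrals. Moreover, every value of $Q_N$ is a value of $Q$, since a character of a finitely generated subgroup of $\Gamma$ extends to $\Gamma$.

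\begin{Def}
Let $f\in L^2(\Omega)$, and let $f_N$ be a function on $\Z_N$ for each $N\in\cN$. We write $f_N\to f$ if for every $\varepsilon>0$ there is a polynomial $Q$ with $\|f-Q\|_2<\varepsilon$ and $\limsup\|f_N-Q_N\|_\cF<\varepsilon$. We write $f_N\Rightarrow f$ if the same holds with $\|f_N-Q_N\|_2$ in place of $\|f_N-Q_N\|_\cF$.
\end{Def}

We will often enlarge $\Gamma$ by adding basis vectors. Functions on the old group $\Omega$ then pull back to the new one, and convergence is preserved by any extension of the frame.

\begin{lem}\label{lem:limits}
Limits have the following properties.
\begin{enumerate}
\item[(a)] Every uniformly bounded sequence converges after passing to a subsequence, enlarging $\Gamma$, and extending the frame.
\item[(b)] Every frame extends to every countable enlargement of $\Gamma$.
\item[(c)] If $f_N\to f$, then $\int f_N\to\int f$. If the $f_N$ are real, then $\int f_+\le\liminf\int(f_N)_+$. In particular, inequalities pass to the limit.
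\item[(d)] For every measurable $g:\Omega\to[0,B]$ there are $g_N:\Z_N\to[0,B]$ with $g_N\Rightarrow g$.
\item[(e)] Suppose that $f_N\to f$ and that the $f_N$ are uniformly bounded. If $g_N\Rightarrow g$, then $g_Nf_N\to gf$. If $\mu_N\to\rho$, then $K_{\mu_N}f_N\Rightarrow K_\rho f$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\zeta_N^t$ be the frequency of the $t$th largest Fourier coefficient of $f_N$. By Parseval's identity, this coefficient is $O(t^{-1/2})$. Consider $t=1,2,\dots$ in turn. If some $v$ satisfies $\zeta_N^t=\xi_N(v)$ for infinitely many of the remaining $N$, keep only these $N$. If not, add a basis vector with frequencies $\zeta_N^t$, which gives a frame again. Pass to a diagonal subsequence along which $\hat f_N(\xi_N(v))$ converges for every $v$. The limits are square-summable, so they are the Fourier coefficients of a function $f$. The partial Fourier sums of $f$ show that $f_N\to f$.

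(b) For each new basis vector in turn, choose its frequency outside $\xi_N(V_N)$, where the finite sets $V_N$ exhaust the space constructed so far sufficiently slowly.

(c) For each polynomial $Q$ we have $\int f_NQ_N\to\int fQ$. Take $Q=1$, and then take polynomials with values in $[0,1]$ which approximate $1[f>0]$ in $L^2$.

(d) Approximate $g$ in $L^2$ by polynomials $Q^t$ with values in $[0,B]$, and let $g_N=Q^{t(N)}_N$, where $t(N)\to\infty$ sufficiently slowly.

(e) Suppose first that $g$ and $\rho$ are replaced by a polynomial $Q$, and $g_N$ and $\mu_N$ by $Q_N$. Then $Q_Nf_N\to Qf$, since multiplication by a character shifts the frequencies. Also $K_{Q_N}f_N\Rightarrow K_Qf$, since only a fixed finite set of elements of $\Gamma$ contributes to the Fourier expansion, and the corresponding coefficients converge. The general case follows by approximation, using $\|(g_N-Q_N)f_N\|_\cF\le\|g_N-Q_N\|_2\|f_N\|_2$ and \eqref{eq:lipschitz}.
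\end{proof}

Part (e) does not describe the threats created by a sparse set of moves. For that we need the moves to resemble a random sample in the following sense.

\begin{lem}\label{lem:sample}
Suppose that $\mu_N\to\rho$, $1_{Y_N}\to H$, and $r_N\to r$, where the $r_N$ are uniformly bounded. Suppose also that $\int(\beta_N-r_N)\phi=o(1)$ uniformly over the functions
\begin{equation}\label{eq:tests}
\phi=\chi\qquad\text{and}\qquad\phi=K_{\mu_N}(\chi1_{Y_N}),
\end{equation}
where $\chi$ runs over the characters of $\Z_N$. Then $\beta_N\to r$ and $1_{Y_N}K_{\mu_N}\beta_N\to HK_\rho r$.
\end{lem}

\begin{proof}
By the symmetry of $K_{\mu_N}$, the hypothesis says that $\|\beta_N-r_N\|_\cF$ and $\|1_{Y_N}K_{\mu_N}(\beta_N-r_N)\|_\cF$ tend to $0$. Now apply Lemma~\ref{lem:limits}(e).
\end{proof}

\subsection{The strategies}

Suppose that Theorem~\ref{thm:transfer} fails. Then there are infinitely many \emph{reference boards}, on which Breaker wins with bias $\lfloor c_0N/m\rfloor$, and infinitely many \emph{main boards}, on which Maker wins with bias $\lfloor c_1N/m\rfloor$. We may assume that the primes $N$ within each family are distinct. We fix winning strategies on all these boards and play against all of them at once, as Maker on the reference boards and as Breaker on the main boards. We will win on some main board, which is a contradiction.

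Both families carry frames for the same space $\Gamma$. Initially $\Gamma$ has one basis vector, with frequency $1$. The character of this vector is uniformly distributed on the circle. On both families $1_{[n]}\to I$, where $I$ indicates that its argument lies in $(0,2\pi/L]$. Whenever we need a bounded sequence to converge, we apply Lemma~\ref{lem:limits}(a) to its family and Lemma~\ref{lem:limits}(b) to the other. We call this \emph{taking limits}, and we do it only finitely often.

Play is divided into short \emph{periods}. In each period we observe Maker on the main boards, imitate her on the reference boards, and record Breaker's reply there as a debt, which we pay on the main boards in the next period. There are two difficulties. First, Maker may concentrate her moves on a tiny structured set. We cannot imitate this, since our opponent would claim that set before we finished. We therefore play a spread-out version of her moves, and steer so that the errors do not accumulate. Second, Breaker cannot save moves for later, so the debt must remain payable in every single period.

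We now fix the parameters. Choose $\gamma\in(0,1/3)$ so small that $\theta=e^{2\gamma}$ satisfies
\begin{equation}\label{eq:gamma}
\theta(c_0+4\gamma)+4\gamma\le c_1.
\end{equation}
Let $\sigma$ be the reciprocal of a sufficiently large integer, and set
\[
\tau=\sigma^4,\qquad\alpha=\sigma^{16},\qquad\delta=\sigma^{17}.
\]
From now on, constants in $O(\cdot)$ may depend on the equation and on $c_0,c_1,\gamma$, but not on $\sigma$. The notation $o(\cdot)$ refers to $N\to\infty$ with all parameters fixed.

\section{Maker's strategy}\label{sec:Maker}

In this section we work on the reference boards. On each turn we try to claim a random element. If it is not free, the try \emph{fails} and we claim an arbitrary free element instead.

At the start of a period, let $X_N$ be the set of free elements, let $M_N$ be the set of elements tried so far, and let $M_N^*\subseteq M_N$ consist of those which we own. We maintain the following condition, for suitable functions $F_0$ and $\rho_0$ on $\Omega$.
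\begin{enumerate}
\item[(R)] The sets $M_N$ are generic, $|M_N\setminus M^*_N|=O(\sigma m)$, $1_{X_N}\to F_0$, and $\mu_{M_N}\to\rho_0\le1/\gamma$.
\end{enumerate}
The function $T_0=K_{\rho_0}F_0$ measures the number of threats that a move would create. Since our opponent follows a winning strategy, it cannot be much larger than his bias.

\begin{lem}\label{lem:safe}
If (R) holds, then $T_0\le c_0+O(\sigma)$ wherever $F_0>0$.
\end{lem}

\begin{proof}
Each free element is linked by $M_N^*$ to at most $c_0N/m$ free elements, since otherwise we could claim it and win on the following turn. Subsets of generic sets are generic, so Lemma~\ref{lem:generic} gives
\[
\int1_{X_N}\big(K_{\mu_{M_N^*}}1_{X_N}-c_0\big)_+=o(1).
\]
By \eqref{eq:lipschitz}, the same holds with $M_N$ in place of $M_N^*$ and some $c'=c_0+O(\sigma)$ in place of $c_0$. Lemma~\ref{lem:limits}(c) and (e) now give $F_0(T_0-c')\le0$.
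\end{proof}

The next lemma says that we can carry out any spread-out plan $r_0$. Breaker must then spend $\int r_0T_0$ of his budget on threats, and these thin out the free set by the predictable factor $1-K_{\rho_0}r_0$. Only the rest of his budget is at his disposal.

\begin{lem}\label{lem:reference}
Suppose that (R) holds. Let $r_0$ be a function on $\Omega$ with $d_0=\int r_0\le\delta/\gamma$ and $0\le r_0\le2d_0F_0/\alpha$, and put $w_0=K_{\rho_0}r_0$. We can play $\lfloor d_0m\rfloor$ turns so that $O(\sigma d_0m)$ tries fail, the new sets $M_N'$ are generic, and $\mu_{M'_N}\to\rho_0+r_0$. Moreover, after taking limits, the new free sets converge to a function $F_0'\le F_0$ with $\int(F_0-F_0')\le c_0d_0$ and
\begin{equation}\label{eq:spare}
\int\big(F_0(1-w_0)-F_0'\big)_+\le c_0d_0-\int r_0T_0+O(\sigma\delta).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $d_0>0$. Choose $g_N\Rightarrow r_0/F_0$ with $0\le g_N\le2d_0/\alpha$, where $0/0=0$. Then $r_N=g_N1_{X_N}\to r_0$. On the $t$th turn we try an element $x_t$, drawn at that moment, independently of the past, with probability proportional to $r_N$. We show that with positive probability the outcome has all the required properties.

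Each value of $x_t$ has probability at most $(2+o(1))/(\alpha N)$, and only $O(\delta N)$ elements are claimed during the period. Hence the board is not exhausted, and whatever Breaker does, each try fails with probability $O(\delta/\alpha)=O(\sigma)$.

For each relation $u\in\Z^j$, consider the tuples satisfying it in which some $x_t$ has a nonzero coefficient. Their expected number is $O(m^j/(\alpha N))$. The remaining tuples are controlled by the genericity of $M_N$. By Markov's inequality, with probability $1-o(1)$ there are at most $m^{j+1/2}/N$ tuples of the first kind for every $u$, so $M_N'$ is generic. Similarly, only $o(m)$ tries are repetitions.

Write $\mu_N=\mu_{M_N}$, and put
\[
\beta_N=\frac Nm\sum_t1_{\{x_t\}},\qquad W=K_{\mu_N}\beta_N=\sum_tJ_{M_N}(x_t,\cdot).
\]
The $2N$ functions \eqref{eq:tests}, with $Y_N=X_N$, are bounded by $O(1)$. By Hoeffding's inequality and a union bound, the hypothesis of Lemma~\ref{lem:sample} holds with probability $1-o(1)$. It gives $\mu_{M_N'}\to\rho_0+r_0$ and $1_{X_N}W\to F_0w_0$.

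Let $W^*(y)\le W(y)$ be the number of successful tries which are linked to $y$ by $M_N^*$. If $W^*(y)\ge1$, then $y$ is not free at the end of the period. Since $1[W^*=0]\le1-W^*+\binom{W^*}2$, the new free set $X_N'$ satisfies
\begin{equation}\label{eq:thinning}
1_{X_N'}\le1_{X_N}(1-W)+R_N,\qquad\text{where }R_N=(W-W^*)+\binom{W^*}2.
\end{equation}
We claim that $\mathbb E\int R_N=O(\sigma\delta)$. Each try contributes $O(1/m)$ to $\int W$, so the failed tries contribute $O(\sigma\delta)$ in expectation. Replacing $M_N$ by $M_N^*$ loses $O(\sigma/m)$ per try, and so $O(\sigma\delta)$ in all. Replacing $J_{M_N^*}$ by the indicator of being linked loses $o(1)$ in expectation, by Lemma~\ref{lem:generic}. Finally, the tries are independent, so
\[
\mathbb E\int\binom{W^*}2\le\int(\mathbb EW)^2\le\|\mathbb EW\|_\infty\|\mathbb EW\|_1=O(\sigma)\cdot O(\delta).
\]
This proves the claim.

By Markov's inequality, with probability at least $1/2$ both $\int R_N$ and the number of failed tries are at most four times their expectations. For each large $N$, fix an outcome with all the properties above. Taking limits in \eqref{eq:thinning} gives $\int(F_0'-F_0(1-w_0))_+=O(\sigma\delta)$. Counting the claimed elements gives $\int(F_0-F_0')\le c_0d_0$. Since $\int F_0w_0=\int r_0T_0$, these two bounds imply \eqref{eq:spare}.
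\end{proof}

The constant in the bound on failed tries does not depend on the constant in (R). Over all periods, therefore, $O(\sigma m\int\rho_0)$ tries fail, and (R) persists as long as $\rho_0\le1/\gamma$.

\section{Breaker's strategy}\label{sec:Breaker}

On the main boards, Maker has no reason to play randomly. We first show how to spend a small part of our bias on making it look as if she does. We then describe the full strategy and prove that it works.

\subsection{Buckets with perfect information}

Consider the following game on a finite set carrying a family $\Phi$ of functions with values in $[-1,1]$. On step $t$, Breaker removes a \emph{bucket} $B_t$ of $\ell$ available elements. Some further elements may then be removed, after which Maker removes an available element $x_t$. Breaker wants the functions in $\Phi$ to behave as if each $x_t$ had been drawn at random from $B_t$.

\begin{lem}\label{lem:bucket}
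Let $t_0\ge4\log(2|\Phi|)$. Breaker can ensure that throughout the first $t_0$ steps, for every $\phi\in\Phi$,
\[
\Big|\sum_t\Big(\phi(x_t)-\frac1\ell\sum_{y\in B_t}\phi(y)\Big)\Big|\le5\sqrt{t_0\log(2|\Phi|)},
\]
where the sum is over the steps played so far.
\end{lem}

\begin{proof}
Let $\lambda=\sqrt{\log(2|\Phi|)/t_0}\le1/2$. For $\phi\in\Phi\cup(-\Phi)$, let $D_\phi$ be the current value of the sum. Breaker takes the $\ell$ available elements $y$ with the highest scores $\sum_\phi e^{\lambda D_\phi}\phi(y)$. The score of Maker's element is then at most the average score of the bucket. In other words, the increments $z_\phi\in[-2,2]$ of the $D_\phi$ satisfy $\sum_\phi e^{\lambda D_\phi}z_\phi\le0$. As $e^u\le1+u+u^2$ for $|u|\le1$, the potential $\sum_\phi e^{\lambda D_\phi}$ grows by a factor of at most $1+4\lambda^2$ in each step. Hence $\lambda D_\phi\le\log(2|\Phi|)+4\lambda^2t_0$, which is the required bound.
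\end{proof}

\subsection{The rules of a period}

At the start of each period, the reference boards are described by $F_0$, $\rho_0$, and $T_0$ as in Section~\ref{sec:Maker}. On the main boards it is Maker's move and she has no threats. In this section $X_N$ and $M_N$ denote the free set and Maker's set on a main board. We write $\mu_N=\mu_{M_N}$ and
\[
1_{X_N}\to F_1,\qquad\mu_N\to\rho_1,\qquad T_1=K_{\rho_1}F_1.
\]
We also keep two positive functions $\Pi_0$ and $\Pi_1$, which record the predicted thinning of the free sets by threats. Finally, we keep a \emph{target} $H$, which is the free set that we would like to have on the main boards. It satisfies
\begin{equation}\label{eq:target}
0\le H\le F_1,\qquad\int(F_1-H)=\min\Big(\delta,\int F_1\Big),\qquad\frac H{\Pi_1}\le\frac{F_0}{\Pi_0}.
\end{equation}
Initially $F_0=F_1=I$, $\rho_0=\rho_1=0$, and $\Pi_0=\Pi_1=1$, while $H$ is a suitable multiple of $I$.

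We group the periods into \emph{epochs} of $\tau/\delta$ periods and into longer \emph{eras} of $\sigma/\delta$ periods. At the start of each epoch, we let $\Delta=\rho_1-\rho_0$ and define the real function
\[
p=\sum_{v\in\Gamma}|\hat\Delta(v)|^2\hat\Delta(v)\chi_v.
\]
The \emph{cells} of the epoch are the level sets of the pair $(\lfloor p/\tau\rfloor,\lfloor T_0/\tau\rfloor)$ at this time. At the start of each era, we define its \emph{exceptional set}
\[
E=\big\{|\log(\Pi_1/\Pi_0)|>\gamma\big\}\cup\big\{|K_{\rho_1}F_0-T_0|>\gamma\big\}\subseteq\Omega.
\]
We split $E$ into $\sigma/\delta$ pieces of equal measure, one for each period of the era.

A period consists of three steps. Primes denote values at its end.

\medskip\noindent\textbf{Step 1: paying the debt.} On the main boards, choose sets $Y_N\subseteq X_N$ with $1_{Y_N}\to H$ and
\begin{equation}\label{eq:keep}
K_{\mu_N}1_{X_N}\le c_1-3\gamma\quad\text{on }Y_N.
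\end{equation}
If $H=0$, take $Y_N=\emptyset$. We call $X_N\setminus Y_N$ the \emph{debt}. On each turn we first claim all of Maker's threats. Next we claim a bucket of $\ell=\lfloor\gamma N/m\rfloor$ free elements, chosen by Lemma~\ref{lem:bucket}. Here $\Phi$ consists of the real and imaginary parts of the functions \eqref{eq:tests}, fixed at the start of the period and scaled by a constant. We spend the rest of the turn on the debt. The step ends with the turn on which the debt runs out, and we complete that turn arbitrarily.

Let $P_N$ be the union of the buckets. Taking limits, we obtain the new free function $F_1'$ and a function $r_1$ with $\gamma^{-1}1_{P_N}\to r_1$. Put $d_1=\int r_1$ and $w_1=K_{\rho_1}r_1$.

\medskip\noindent\textbf{Step 2: imitating Maker.} Call a cell $Z$ \emph{large} if $\int_ZH\ge\alpha$, and put
\[
r_0=\sum_{Z\text{ large}}\frac{\int_Zr_1}{\int_ZH}\,H1_Z.
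\]
Thus Maker's moves in each large cell are spread over the whole target in that cell. Apply Lemma~\ref{lem:reference} with this $r_0$ on the reference boards, obtaining $d_0$, $w_0$, and $F_0'$.

\medskip\noindent\textbf{Step 3: recording Breaker's reply.} Put $\rho_i'=\rho_i+r_i$ and $\Pi_i'=(1-w_i)\Pi_i$ for $i=0,1$. Let $E_*$ be the piece of $E$ assigned to this period, and define
\[
S=\min\Big(1,\frac{F_0'}{(1-w_0)F_0}\Big),\qquad
\tilde H=1_{\Omega\setminus E_*}\min\big(S(1-w_1)H,\ H-\gamma r_0\big),
\]
with $S=1$ where $F_0=0$. The new target $H'$ is $\min(F_1',\tilde H)$, multiplied by a constant in $[0,1]$ chosen so that $\int(F_1'-H')=\min(\delta,\int F_1')$.

\subsection{Breaker's strategy works}

We prove by induction that each period can be carried out, unless the game ends on a main board. Since we always claim every threat, we have won in the latter case, so we assume that it does not occur. Besides (R) and \eqref{eq:target}, the induction hypothesis is that every completed period satisfies
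\begin{gather}
F_1'\le H,\qquad\gamma r_1\le F_1-F_1',\qquad\gamma r_0\le H-H',\label{eq:pointwise}\\
d_0\le d_1\le\delta/\gamma,\qquad\int(F_1-F_1')=c_1d_1\ge\delta.\label{eq:lengths}
\end{gather}
We record three consequences. Summing \eqref{eq:pointwise} over the periods gives $\rho_0,\rho_1\le1/\gamma$. By \eqref{eq:lengths}, at most $1/\delta$ periods are completed. Finally, $\rho_0$, $\rho_1$, and $F_0$ change by $O(\delta)$ in $L^1$ during a period. By \eqref{eq:norms} and the boundedness of the $\rho_i$, it follows that $\|w_i\|_\infty=O(\delta)$, and that
\begin{equation}\label{eq:slow}
T_0,\ K_{\rho_1}F_0,\ \log\Pi_0,\ \log\Pi_1\text{ change by }O(\delta)\text{ in }L^\infty\text{ during a period.}
\end{equation}

In the next four lemmas we assume the induction hypothesis and consider the next period. We first show that our rough imitation of Maker is accurate in the long run.

\begin{lem}\label{lem:close}
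At the start of the period, $\|\rho_1-\rho_0\|_\cF=O(\sigma)$.
\end{lem}

\begin{proof}
Let $\Psi(f)=\sum_v|\hat f(v)|^4$. Consider a completed epoch. Let $\Delta$ and $p$ be as defined at its start, and let $D$ be the sum of $r_1-r_0$ over its periods. Then $\|D\|_1=O(\tau)$ and $\|D\|_2,\|\Delta\|_2=O(1)$. Expanding the fourth powers gives
\[
\Psi(\Delta+D)-\Psi(\Delta)\le4\int pD+O\big(\|D\|_\cF^2(\|\Delta\|_2^2+\|D\|_2^2)\big)=4\int pD+O(\tau^2).
\]

Since $\|p\|_\infty\le\sum_v|\hat\Delta(v)|^3=O(1)$ and $\|T_0\|_\infty=O(1)$, there are $O(\tau^{-2})$ cells. While a cell is large, $r_0$ and $r_1$ have equal integrals over it, and $p$ varies by at most $\tau$ on it. Large cells therefore contribute $O(\tau^2)$ to $\int pD$. When a cell $Z$ is first not large, we have $\int_ZF_1\le\alpha+\delta$. From then on $r_0$ vanishes on $Z$, and by \eqref{eq:pointwise} the integrals $\int_Zr_1$ sum to at most $(\alpha+\delta)/\gamma$. These terms contribute $O(\alpha\tau^{-2})=O(\tau^2)$ in all.

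Thus $\Psi(\rho_1-\rho_0)$ grows by $O(\tau^2)$ per epoch. There are at most $1/\tau$ completed epochs, so $\|\rho_1-\rho_0\|_\cF=O(\tau^{1/4})=O(\sigma)$ at the start of every epoch. Within an epoch this norm changes by $O(\tau)$.
\end{proof}

Removing the exceptional sets turns this into a pointwise comparison.

\begin{lem}\label{lem:compare}
At the start of the period, the following hold wherever $F_1>0$:
\[
H\le\theta F_0,\qquad T_0\le c_0+\gamma,\qquad T_1\le\theta(T_0+3\gamma)\le c_1-4\gamma.
\]
\end{lem}

\begin{proof}
This is clear in the first period, so suppose that some period has been completed. By \eqref{eq:pointwise} and \eqref{eq:target}, wherever $F_1>0$, the previous values of $H$ and $F_0$ were positive. The bound on $T_0$ thus follows from Lemma~\ref{lem:safe} and \eqref{eq:slow}.

Consider the last era which was completed before the previous period began. The previous target vanishes on its exceptional set, and at most $2\sigma/\delta$ periods have passed since that set was defined. By \eqref{eq:slow}, wherever $F_1>0$,
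\[
\log(\Pi_1/\Pi_0)\le\gamma+O(\sigma)\le2\gamma\qquad\text{and}\qquad K_{\rho_1}F_0\le T_0+2\gamma.
\]
If there is no such era, the same bounds follow by comparison with the start of the game. The first bound and \eqref{eq:target} give $H\le\theta F_0$, and this also holds where $F_1=0$. Since $\int(F_1-H)\le\delta$, we get $T_1\le\theta K_{\rho_1}F_0+O(\delta)$. The claim about $T_1$ now follows from the second bound and \eqref{eq:gamma}.
\end{proof}

We can now justify Step 1.

\begin{lem}\label{lem:main-boards}
Step 1 can be carried out. Maker's new sets $M_N'$ satisfy $\mu_{M_N'}\to\rho_1+r_1$, the assertions about $F_1'$, $r_1$, and $d_1$ in \eqref{eq:pointwise} and \eqref{eq:lengths} hold, and
\begin{equation}\label{eq:waste}
\int\big(H(1-w_1)-F_1'\big)_+\le\gamma d_1+O(\delta^2).
\end{equation}
\end{lem}

\begin{proof}
We first find $Y_N$. Take $g_N\Rightarrow H/F_1$ with values in $[0,1]$, and keep each $x\in X_N$ independently with probability $g_N(x)$. By Hoeffding's inequality, some outcome satisfies $1_{Y_N}\to H$. Next take $t_N\Rightarrow\min(T_1,c_1-4\gamma)$ with values in $[0,c_1-4\gamma]$, and put $u_N=K_{\mu_N}1_{X_N}-t_N$. Then $u_N\Rightarrow(T_1-c_1+4\gamma)_+$, and by Lemma~\ref{lem:compare} this limit vanishes where $H>0$. So $\int u_N^21_{Y_N}\to0$. An element violating \eqref{eq:keep} has $u_N>\gamma$, so $Y_N$ contains only $o(N)$ such elements, and we discard them.

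Every element which is now free belonged to $Y_N$ in the previous period, and so satisfied \eqref{eq:keep} at its start. Hence, by \eqref{eq:lipschitz}, each of Maker's first $2\delta m/\gamma$ moves in the present period creates at most $(c_1-3\gamma+O(\delta))N/m$ threats. This is also true in the first period. On each of these turns we can claim the threats and the bucket, and have at least $\gamma N/m$ moves left for the debt. The debt has at most $(\delta+o(1))N$ elements, so the step ends within $(\delta/\gamma+o(1))m$ turns. As the game has not ended, we must have $H\ne0$, and so $\int(F_1-H)=\delta$.

Let $\beta_N=\mu_{M_N'}-\mu_N$. We pair each bucket with Maker's following move, which leaves only her first move and the last bucket unpaired. By Lemma~\ref{lem:bucket}, every function $\phi$ in \eqref{eq:tests} satisfies
\[
\int\beta_N\phi=\frac1{m\ell}\sum_{y\in P_N}\phi(y)+O\Big(\sqrt{\frac{\log N}m}\Big)=\int\gamma^{-1}1_{P_N}\phi+o(1).
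\]
Lemma~\ref{lem:sample} gives $\beta_N\to r_1$ and $1_{Y_N}W\to Hw_1$, where $W=K_{\mu_N}\beta_N$. In particular, the step lasts $(d_1+o(1))m$ turns, so $d_1\le\delta/\gamma$ and $\int(F_1-F_1')=c_1d_1$. The debt and the buckets have been claimed, so $F_1'\le H$, $c_1d_1\ge\delta$, and $\gamma r_1\le F_1-F_1'$.

Finally, consider the elements of $Y_N$ which are claimed during the step. A threat arising from a winning set with exactly one of Maker's new elements satisfies $W\ge1$. The number of other threats is $O((\delta m)^2m^{k-3})=O(\delta^2N)$. The buckets contain $(\gamma d_1+o(1))N$ elements, while Maker's moves and our last turn account for $o(N)$. Thus the new free set $X_N'$ satisfies
\[
\int\big(1_{Y_N}(1-W)-1_{X_N'}\big)_+\le\gamma d_1+O(\delta^2)+o(1),
\]
and Lemma~\ref{lem:limits}(c) gives \eqref{eq:waste}.
\end{proof}

In Step 2 we have $d_0\le d_1$ and $r_0\le d_0H/\alpha\le2d_0F_0/\alpha$, by Lemma~\ref{lem:compare}. So Lemma~\ref{lem:reference} applies. Moreover $\gamma r_0\le\sigma H$, so $\tilde H\ge0$. The constant required in Step 3 exists provided that the debt has not grown, and this is where we use the gap between $c_0$ and $c_1$.

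\begin{lem}\label{lem:debt}
We have $\int(F_1'-\tilde H)_+\le\delta$.
\end{lem}

\begin{proof}
We first bound the measure of $E_*$. In each completed period, multilinearity gives
\[
K_{\rho_i'}\rho_i'-K_{\rho_i}\rho_i=(k-1)w_i+R,
\]
where $R$ is a sum of terms having at least two inputs equal to $r_i$. By \eqref{eq:norms}, $\|R\|_2=O(\|r_i\|_1\|r_i\|_2)=O(\delta^{3/2})$. Since $\log(1-w_i)=-w_i+O(\delta^2)$, summing over the periods shows that
\[
\Big\|\log\Pi_i+\frac1{k-1}K_{\rho_i}\rho_i\Big\|_2=O(\delta^{1/2}).
\]
Together with \eqref{eq:norms} and Lemma~\ref{lem:close}, this shows that both $\log(\Pi_1/\Pi_0)$ and $K_{\rho_1}F_0-K_{\rho_0}F_0$ had $L^2$ norm $O(\sigma)$ at the start of the era. So $E$ has measure $O(\sigma^2)$, and $E_*$ has measure $O(\sigma\delta)$. Therefore
\begin{equation}\label{eq:cost}
\int(H-\tilde H)\le\int Hw_1+\int H(1-S)+\gamma d_1+O(\sigma\delta).
\end{equation}

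The first term on the right is the cost of the threats on the main boards. By \eqref{eq:slow}, the current function $T_0$ varies by $O(\tau)$ on each cell. The cells which are not large carry mass $d_1-d_0$ of $r_1$, and $r_1$ vanishes where $F_1=0$. Hence Lemma~\ref{lem:compare} gives
\[
\int r_1T_0\le\int r_0T_0+(c_0+\gamma)(d_1-d_0)+O(\tau\delta).
\]
Using the symmetry of $K_{\rho_1}$ and Lemma~\ref{lem:compare} again,
\[
\int Hw_1\le\int r_1T_1\le\theta\Big(\int r_0T_0+c_0(d_1-d_0)+4\gamma d_1\Big)+O(\tau\delta).
\]

The second term is the cost of copying our opponent's free choices. We have $H\le\theta F_0$ and $(1-w_0)F_0(1-S)=(F_0(1-w_0)-F_0')_+$. Since $w_0=O(\delta)$, inequality \eqref{eq:spare} gives
\[
\int H(1-S)\le\theta\Big(c_0d_0-\int r_0T_0\Big)+O(\sigma\delta).
\]

When these bounds are substituted into \eqref{eq:cost}, the terms $\int r_0T_0$ cancel. By \eqref{eq:gamma},
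\[
\int(H-\tilde H)\le\big(\theta(c_0+4\gamma)+\gamma\big)d_1+O(\sigma\delta)\le(c_1-3\gamma)d_1+O(\sigma\delta).
\]
Now $\int F_1'=\int H+\delta-c_1d_1$, and $\tilde H\le H(1-w_1)$. So \eqref{eq:waste} gives
\[
\int(F_1'-\tilde H)_+=\int(F_1'-\tilde H)+\int(\tilde H-F_1')_+\le\delta-2\gamma d_1+O(\sigma\delta).
\]
As $d_1\ge\delta/c_1$ and $\sigma$ is sufficiently small, this is at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We have shown that all three steps of the period can be carried out. The new target satisfies $H'\le\tilde H\le H-\gamma r_0$, which completes the proof of \eqref{eq:pointwise} and \eqref{eq:lengths}. In particular $\rho_0'\le1/\gamma$, so (R) persists. The first two parts of \eqref{eq:target} hold by the choice of $H'$, and the third holds because
\[
\frac{H'}{\Pi_1'}\le\frac{SH}{\Pi_1}\le\frac{SF_0}{\Pi_0}\le\frac{F_0'}{\Pi_0'}.
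\]
This completes the induction.

At most $1/\delta$ periods can be completed, so the game eventually ends on some main board. We have claimed every threat on that board as soon as it appeared, so Maker owns no winning set. This contradicts the assumption that she followed a winning strategy.
\end{proof}

\section{Concluding Remarks}

The obvious remaining problem is to compute the constant in Theorem~\ref{thm:main}. For the $3$-AP game, the bounds of \cite{Cao} give $1/\sqrt{5.6}\le C\le\sqrt2$. Our argument uses compactness and gives no rate of convergence. It would also be interesting to have one, since it would allow $C$ to be approximated by solving finite games.

The interval $[n]$ enters the proof of Theorem~\ref{thm:transfer} only through the initial function $I$. Starting from $I=1$ shows that the normalized threshold also converges when the board is $\Z_N$ and $N$ runs through the primes. On the other hand, we relied on the fact that the solutions of one equation are controlled by Fourier coefficients. This fails for longer progressions, but we expect that higher-order Fourier analysis can take its place.

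\begin{conj}
For every $k\ge4$ there is a constant $C_k>0$ such that the game on $[n]$ whose winning sets are the $k$-term arithmetic progressions has threshold bias $(C_k+o(1))n^{1/(k-1)}$.
\end{conj}

Finally, the conjecture of Bednarska and \L uczak presents an additional obstacle. In a Rado game, Maker needs a constant fraction of the whole game to increase the number of threats per move by a constant fraction of the bias. This is why Breaker can afford to lag one period behind. In a graph game she can achieve such an increase much faster, by playing at a single vertex. A proof along our lines would have to transfer Breaker's answers to these local attacks without delay.

\end{document}
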